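\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent \it Proof -- \rm}
\def\qed{\hspace{3.5mm} \hfill \vbox{\hrule height 3pt depth 2 pt width 2mm}
\bigskip}

\def\FQSym{{\bf FQSym}}
\def\Sym{{\bf Sym}}
\def\DSym{{\bf DSym}}
\def\G{{\bf G}}
\def\SG{{\mathfrak S}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\D{{\mathcal D}}
\def\B{{\mathcal B}}
\def\V{{\mathcal V}}
\def\eps{\varepsilon}
\def\sgn{\operatorname{sgn}}

\title[Generalized descents and Solomon's algebra]%
{Generalized descent classes\\ and the maximality of Solomon's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
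The descent classes of a finite Coxeter group span a subalgebra of its group
algebra. We prove that in types $A$ and $D$, no finer partition has this
property except the partition into singletons, and that in type $B$ there are
exactly two intermediate ones. For all finite Coxeter groups, we determine the
sets of reflections whose descent classes span a subalgebra. We also
characterize the Hopf algebras of $k$-descent classes by their compatibility
with Solomon's algebra.
\end{abstract}

\maketitle

\section{Introduction and Background}

The descent set of a permutation $\sigma\in\SG_n$ records the signs of the
differences $\sigma_{i+1}-\sigma_i$. For example, $2143$, $3142$ and $3241$ all
give $(-,+,-)$. By a theorem of Solomon \cite{So}, the sums of the permutations
with prescribed signs span a subalgebra $\Sigma_n$ of the group algebra, and
every finite Coxeter group has such a \emph{descent algebra} $\Sigma$.

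One may record more. Novelli, Reutenauer and Thibon \cite{NRT} keep the signs
of all the $\sigma_j-\sigma_i$ with $0<j-i<k$. For $k=3$, this separates $3241$
from the two other permutations above. They ask whether these \emph{$k$-descent
classes} behave like the ordinary ones, and find that they give Hopf algebras,
but no subalgebra of the group algebra. Many other Hopf algebras come from
statistics finer than the descent set, such as the recording tableau \cite{PR},
the binary tree \cite{LR}, or the class for a lattice congruence of the weak
order \cite{Re}. In type $B$, there is a refinement which does give a
subalgebra, due to Mantaci and Reutenauer \cite{MaR}. Bonnaf\'e and Hohlweg
\cite{BH} attach descent classes to any set of reflections of a finite Coxeter
group, and give a sufficient condition for them to span a subalgebra.

This leaves two questions. Which refinements of the descent set have Solomon's
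property? Which sets of reflections have it?

We answer the first question for the classical groups, with no assumption on
the statistic (Theorem~\ref{thm-max}). In types $A$ and $D$, Solomon's algebra
is maximal: if a larger subalgebra is spanned by elements which are each
supported on one descent class, then it is the whole group algebra. In type
$B$, exactly four partitions refine the descent classes and span a subalgebra.
We answer the second question for all finite Coxeter groups
(Theorem~\ref{thm-list}).

One half of Solomon's theorem does hold for the $k$-descent classes: they span
a left module over $\Sigma_n$. We show that this property characterizes the
Hopf algebras of \cite{NRT} (Theorem~\ref{thm-hopf}).

For the exceptional and dihedral groups, we settle the first question only for
partitions compatible with the weak order (Theorem~\ref{thm-order}). Some
restriction is needed for dihedral groups. We do not know whether one is needed
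for the exceptional groups.

\section{Generalized descent classes and their products}

Let $W$ be a finite Coxeter group acting on a Euclidean space $V$, with roots
$\Phi$, positive roots $\Phi^+$ and simple roots $\Pi$. We write $t_\alpha$ for
the reflection in $\alpha$, and fix $\rho\in V$ with $(\rho,\alpha)>0$ for all
$\alpha\in\Pi$. Our reference for standard facts is \cite{Hu}.

We regard the elements of $\Q W$ as functions on $W$. The product of the group
algebra is then
\begin{equation}
(f*g)(w)=\sum_{u\in W}f(wu^{-1})\,g(u).
\end{equation}
The class sums of a partition of $W$ span the space of functions which are
constant on its classes. We call this space the \emph{span} of the partition.
It is closed under the pointwise product $f\cdot g$.

\subsection{Signs and edges}

For a root $\alpha$, let $\eps_\alpha(w)=\pm1$ be the sign of the root
$w\alpha$. For $A\subseteq\Phi^+$, two elements of $W$ are in the same
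\emph{$A$-descent class} if $\eps_\alpha$ takes the same value on them for all
$\alpha\in A$. Let $\D_A$ be the span of this partition \cite{BH}. Thus
$\D_\Pi=\Sigma$ and $\D_{\Phi^+}=\Q W$.

For example, the positive roots of $\SG_n$ are the $e_j-e_i$ with $i<j$, and
the corresponding function is $\eps_{ij}(\sigma)=\sgn(\sigma_j-\sigma_i)$. The
$k$-descent classes are obtained by taking the roots with $j-i<k$.

An \emph{edge of root $\beta$} is a pair $(w,\beta)\in W\times\Phi^+$ such that
$w\beta\in\Pi$. It joins $w$ to $wt_\beta$, and $\beta$ is the only positive
root whose sign changes along it. The edges are the covering relations of the
left weak order, and every positive root is the root of some edge. Set
\begin{equation}
\partial_\beta f(w)=f(w)-f(wt_\beta).
\end{equation}
A shortest path between two elements only uses edges of the roots on which
their signs differ. Hence
\begin{equation}
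\label{eq-edges}
f\in\D_A\ \Longleftrightarrow\
\partial_\beta f(w)=0\text{ for all edges $(w,\beta)$ with $\beta\notin A$}.
\end{equation}

\begin{lemma}
\label{lem-jump}
For every edge $(w,\beta)$,
\begin{equation}
\label{eq-jump}
\partial_\beta(f*g)(w)=\sum_{u\,:\ u\beta>0}
\partial_{u\beta}f(wu^{-1})\ \partial_\beta g(u),
\end{equation}
and each pair $(wu^{-1},u\beta)$ in this sum is an edge. In particular, for
$\alpha\in\Phi^+$,
\begin{equation}
\label{eq-flux}
\partial_\beta(\eps_\alpha*g)(w)=2\sum_{u\,:\ u\beta=\alpha}\partial_\beta g(u).
\end{equation}
\end{lemma}

\Proof
Group the terms $u$ and $ut_\beta$, where $u\beta>0$. Their contribution to
$(f*g)(w)-(f*g)(wt_\beta)$ is
\begin{equation}
\bigl(f(wu^{-1})-f(wt_\beta u^{-1})\bigr)\bigl(g(u)-g(ut_\beta)\bigr),
\end{equation}
and $wt_\beta u^{-1}=wu^{-1}t_{u\beta}$. The pair $(wu^{-1},u\beta)$ is an edge
because $w\beta\in\Pi$. Finally, on an edge of root $\gamma$, the difference
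$\partial_\gamma\eps_\alpha$ is $2$ if $\gamma=\alpha$, and $0$ otherwise.
\qed

\subsection{The product rule}

For $\alpha\in\Phi^+$, let $N(\alpha)$ be the set of roots $\delta$ such that
$\delta$ and $t_\alpha\delta$ have opposite signs. It is reduced to
$\{\pm\alpha\}$ iff $\alpha$ is simple. For $A,B\subseteq\Phi^+$, define
\begin{equation}
A\circ B=\{\beta\in\Phi^+ \mid
\text{for some $u\in W$, $u\beta\in A$ and $uB$ meets $N(u\beta)$}\}.
\end{equation}

\begin{theorem}
\label{thm-rule}
For $A,B,C\subseteq\Phi^+$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A\circ B\subseteq C$;
\item[(ii)] $\D_A*\D_B\subseteq\D_C$;
\item[(iii)] $\eps_\alpha*\eps_\gamma\in\D_C$ for all $\alpha\in A$ and
$\gamma\in B$.
\end{enumerate}
\end{theorem}

The implication from (i) to (ii) is the pairing argument of Atkinson \cite{At}
and of Bonnaf\'e and Hohlweg \cite{BH}. The new point is the converse.

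\medskip
\Proof
Assume (i). Let $f\in\D_A$, $g\in\D_B$ and $\beta\notin C$, and consider a term
of (\ref{eq-jump}). If $u\beta\notin A$, its first factor is zero. Otherwise
$uB$ does not meet $N(u\beta)$, so that $u$ and $ut_\beta=t_{u\beta}u$ have the
same signs on $B$, and the second factor is zero. By (\ref{eq-edges}), this
proves (ii). Clearly (ii) implies (iii).

Assume (iii), and let $\beta\in A\circ B$. There are $\alpha\in A$,
$\gamma\in B$ and $u_0\in W$ with $u_0\beta=\alpha$ and
$u_0\gamma\in N(\alpha)$. For any $u$ such that $u\beta=\alpha$,
\begin{equation}
(u\gamma,\rho)-(ut_\beta\gamma,\rho)
=2\,\frac{(\gamma,\beta)}{(\beta,\beta)}\,(\alpha,\rho).
\end{equation}
So $\partial_\beta\eps_\gamma(u)$ is zero or has the sign of $(\gamma,\beta)$,
which does not depend on $u$. There is therefore no cancellation in
(\ref{eq-flux}) for $g=\eps_\gamma$, and the term $u=u_0$ is not zero. Thus
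$\eps_\alpha*\eps_\gamma$ changes along every edge of root $\beta$, and
$\beta\in C$.
\qed

For example, in $\SG_4$,
\begin{equation}
\eps_{13}*\eps_{12}
=4\,\eps_{12}+2\,(\eps_{13}+\eps_{14}-\eps_{23}-\eps_{24}),
\end{equation}
and the term $\eps_{14}$ cannot be read from the $3$-descent class.

Since $\Pi\circ B\subseteq B$, we get the following statement, which can also
be seen on the semigroup of faces \cite{Br}.

\begin{corollary}
\label{cor-left}
Every $\D_B$ is a left module over $\Sigma$.
\qed
\end{corollary}

\subsection{Sets of roots giving subalgebras}

By Theorem~\ref{thm-rule}, $\D_A$ is a subalgebra iff $A\circ A\subseteq A$. No
root of $N(\alpha)$ is orthogonal to $\alpha$, so this condition can be checked
on each irreducible component of $W$ separately.

An orbit $\Omega$ of $W$ in $\Phi$ is itself a root system, with positive roots
$\Omega^+=\Omega\cap\Phi^+$. Its set $\Pi_\Omega$ of simple roots consists of
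the $\alpha\in\Omega^+$ such that $N(\alpha)\cap\Omega=\{\pm\alpha\}$. Say that
two roots are \emph{linked} if, up to signs, some element of $W$ sends them to
two distinct non-orthogonal simple roots.

\begin{theorem}
\label{thm-list}
Let $W$ be irreducible. Then $\D_A$ is a subalgebra of $\Q W$ iff each orbit
$\Omega$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $A\cap\Omega\subseteq\Pi$;
\item[(b)] $\Omega^+\subseteq A$;
\item[(c)] $A\cap\Omega\subseteq\Pi_\Omega$, and $A$ contains every root of
$\Omega^+$ which is linked to a root of $A\setminus\Omega$.
\end{enumerate}
In particular, if all reflections are conjugate, $\D_A$ is a subalgebra iff
$A\subseteq\Pi$ or $A=\Phi^+$.
\end{theorem}

\Proof
The set $N(\alpha)$ is stable under $-1$ and under $t_\alpha$. So
$A\circ A\subseteq A$ means that each $\alpha\in A$ satisfies
\begin{equation}
\label{eq-impl}
u\delta\in\pm A\ \Longrightarrow\ u\alpha\in\pm A
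\qquad\text{for all $\delta\in N(\alpha)$ and $u\in W$}.
\end{equation}
Let $\Omega$ be the orbit of $\alpha$. Condition (\ref{eq-impl}) holds if
$\alpha$ is simple, and also if $\Omega^+\subseteq A$.

Suppose that $\alpha$ is not simple, and let $\delta\ne\pm\alpha$ be in
$N(\alpha)$. The roots in the plane of $\alpha$ and $\delta$ form a dihedral
root system with $m\ge3$ lines, which is conjugate to a standard parabolic
subsystem. Two consecutive lines of this system are linked. The set $N(\alpha)$
meets it in an odd number of consecutive lines, at least three, centered at
$\alpha$. There are three cases.

\smallskip
\emph{For some $\delta$, $m$ is odd.} We may replace $\delta$ by a neighbor of
$\alpha$ in the plane. Then $\delta\in\Omega$, so that
$\alpha\notin\Pi_\Omega$. Draw an arrow from the line of $u\delta$ to the line
of $u\alpha$ for each $u\in W$. We get a directed graph on the lines of
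$\Omega$, and (\ref{eq-impl}) implies that no arrow leaves $A\cap\Omega$. As $W$
is transitive on the vertices, all in-degrees and out-degrees are equal, so no
arrow enters $A\cap\Omega$ either.

This graph is connected. Indeed, some arrow joins two non-orthogonal simple
roots. The stabilizer of its connected component contains every simple
reflection which fixes one of their two lines. The Coxeter graph has no
triangle, so this accounts for all simple reflections. Hence (\ref{eq-impl}) is
equivalent to (b).

\smallskip
\emph{For some $\delta$, $m$ is even and $N(\alpha)$ contains at least five
lines of the plane.} Then $m\ge6$, so $W$ is dihedral. Take for $\delta$ a
second neighbor of $\alpha$. Again $\delta\in\Omega$ and
$\alpha\notin\Pi_\Omega$. The arrows now join consecutive lines of $\Omega$, so
(\ref{eq-impl}) is equivalent to (b).

\smallskip
\emph{For every $\delta$, $m$ is even and $N(\alpha)$ contains exactly three
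lines of the plane.} The Coxeter graph is a tree with exactly one edge of even
label, and this is the only edge whose ends lie in different orbits. Each
$\delta$ is linked to $\alpha$ through this edge. So $\delta\notin\Omega$, and
$\alpha\in\Pi_\Omega$. Up to signs, the pairs $(u\delta,u\alpha)$ are all the
linked pairs with the first root outside $\Omega$ and the second one in
$\Omega$. Hence (\ref{eq-impl}) is equivalent to the second half of (c).

\smallskip
If $A\cap\Omega\not\subseteq\Pi_\Omega$, one of its roots falls in the first two
cases, and the condition on $\Omega$ is (b). Otherwise all its non-simple roots
fall in the third case, and the condition is (a) or (c).
\qed

The sets satisfying (a) or (b) for each orbit, and some dihedral instances of
(c), appear in \cite{BH}. Here is an instance of (c) in type $B_n$. Choose any
$I\subseteq[1,n]$, record the signs of the letters at the positions in $I$, and
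record the descents at any chosen set of positions $i$ with $i,i+1\in I$. The
resulting classes span a subalgebra.

\begin{corollary}
\label{cor-list}
Let $W$ be irreducible of rank at least three, and let $A\supseteq\Pi$. Then
$\D_A$ is a subalgebra iff $A$ is the union of $\Pi$ and of some of the sets
$\Omega^+$.
\end{corollary}

\Proof
Only $B_n$ and $F_4$ have two orbits. Under (c), $A$ contains all the roots of
$\Omega^+$ linked to a simple root of the other orbit. For the short roots of
$B_n$, this gives (b). In the remaining cases, a root of the other orbit is
linked to $2n-2$ roots of $\Omega^+$, where $n$ is the rank. Since
$2n-2>n\ge|\Pi_\Omega|$, condition (c) cannot hold.
\qed

\section{Arbitrary refinements of the descent classes}

The span of a partition finer than the descent classes contains $\Sigma$. If it
is a subalgebra, it is therefore a left $\Sigma$-module. We shall prove
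converses of Corollary~\ref{cor-left}, which reduce the problem to
Theorem~\ref{thm-list}.

\subsection{Partitions compatible with the weak order}

Call a partition of $W$ \emph{compatible with the weak order} if each class is
connected by edges, and if the left weak order induces a partial order on the
classes. Lattice congruences are of this kind.

\begin{theorem}
\label{thm-order}
Let $W$ be any finite Coxeter group. A partition compatible with the weak order
spans a left $\Sigma$-module iff it is the partition into $A$-descent classes
for some $A$. If it refines the descent classes, it thus spans a subalgebra iff
its span is one of the $\D_A$ with $A\supseteq\Pi$ and $A\circ A\subseteq A$.
\end{theorem}

\Proof
One direction is Corollary~\ref{cor-left}. Conversely, suppose that the span
$M$ is a left $\Sigma$-module. Numbering the classes along a linear extension,
we get $f\in M$ such that $\partial_\beta f(u)\le0$ on each edge $(u,\beta)$,
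with equality iff the edge lies inside a class. The function
$h=\sum_{\alpha\in\Pi}\eps_\alpha*f$ is in $M$. By (\ref{eq-flux}), on any edge
of root $\beta$, the value of $\partial_\beta h$ is twice the sum of
$\partial_\beta f$ over all edges of root $\beta$. So if one edge of root
$\beta$ joins two different classes, then all of them do. Let $A$ be the set of
these roots. Since the classes are connected, they are the $A$-descent classes.
\qed

The hypothesis cannot be dropped for dihedral groups. Let $W$ have order $2m$
with $m\ge5$ odd, and let $w_0$ be its longest element. The classes $\{1\}$,
$\{w_0\}$ and $\{w,ww_0\}$ for $w\ne1,w_0$ refine the descent classes. Their
span is the sum of $\Q 1$ and of the left ideal generated by $1+w_0$, hence a
subalgebra. Some of these classes are not connected, so it is not a $\D_A$.

\subsection{Sending a letter to infinity}

We identify $w\in W$ with the chamber containing $w^{-1}\rho$. A function on
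$W$ becomes a function of a generic point $x\in V$, and $\eps_\alpha(x)$ is the
sign of $(x,\alpha)$. For $v\in V$, define an operator on $\Q W$ by
\begin{equation}
T_vf(x)=f(x+Nv)\qquad(N\gg0).
\end{equation}
Thus $T_vT_{v'}f(x)=f(x+Nv+N'v')$ with $N'\gg N\gg0$, so that a product of such
operators acts on $x$ from left to right. In particular, $T_{-v}T_v=T_v$.

The next lemma is the known description of $\Sigma$ by faces, which goes back
to Tits \cite{Ti} and Bidigare (see \cite{Br}).

\begin{lemma}
\label{lem-orbit}
For $v\in V$, the operator $\sum_{v'\in Wv}T_{v'}$ is the left multiplication by
an element of $\Sigma$.
\end{lemma}

\Proof
Take $v$ dominant. Let $X$ be the set of $u\in W$ such that $u\alpha>0$ for all
$\alpha\in\Pi$ orthogonal to $v$. Its indicator function $1_X$ is in $\Sigma$.
Given $w$, each $v'\in Wv$ can be written $w^{-1}uv$ for a unique $u\in X$. Then
\begin{equation}
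w^{-1}\rho+Nv'=w^{-1}u\,(u^{-1}\rho+Nv)
\end{equation}
lies in the chamber of $u^{-1}w$, because $u^{-1}\rho+Nv$ is strictly dominant.
Hence $\sum_{v'} T_{v'}f=1_X*f$.
\qed

From now on, $W$ is of type $A_{n-1}$ or $B_n$ with $n\ge2$, or of type $D_n$
with $n\ge4$, and $V=\R^n$. The simple roots are the $e_{i+1}-e_i$, together
with $e_1$ in type $B$, and with $e_2+e_1$ in type $D$. We think of $x$ as a
word $x_1\cdots x_n$, so that $T_{\pm e_i}$ sends its $i$th letter to
$\pm\infty$.

A subspace of $\Q W$ is \emph{graded by descents} if it is spanned by elements
which are each supported on one descent class. Equivalently, it is stable under
pointwise multiplication by $\Sigma$. The span of any partition finer than the
descent classes is graded by descents.

Until the end of this subsection, $M$ is a left $\Sigma$-submodule of $\Q W$,
containing $\Sigma$ and graded by descents, and $\B$ is the algebra of the
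operators which preserve $M$.

\begin{lemma}
\label{lem-letters}
All the operators $T_{\pm e_i}$ belong to $\B$.
\end{lemma}

\Proof
Let $\V$ be a finite set of vectors such that $T=\sum_{v\in\V}T_v$ is in $\B$,
and let $I\subseteq\Pi$ be nonempty. Say that $I$ \emph{isolates} $v$ in $\V$ if
$v\in\V$ is orthogonal to no root of $I$, and if every other vector of $\V$
either is orthogonal to all of $I$, or has on some root of $I$ the sign opposite
to that of $v$. Let $P_v\in\B$ be the pointwise multiplication by the indicator
function of the points which have the same signs as $v$ on $I$. Among the
vectors of $\V$, only $v$ can move a point from outside this set into it. Hence
\begin{equation}
(1-P_v)\,T_v=(1-P_v)\,T\,P_v\in\B.
\end{equation}
Suppose that $I$ also isolates $-v$, in $\V$ or in another such set. Then
\begin{equation}
P_vT_v=P_v\,(1-P_{-v})\,T_{-v}\,(1-P_v)\,T_v\in\B.
\end{equation}
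So $T_v\in\B$, and likewise $T_{-v}\in\B$.

In type $A$, apply this to the orbits $\{e_j\}$ and $\{-e_j\}$, using
Lemma~\ref{lem-orbit}. The set $I=\{e_{i+1}-e_i\}$ isolates $e_i$ and $e_{i+1}$
in the first orbit, and their opposites in the second one.

In types $B$ and $D$, start from the orbit $\{\pm e_j\}$. The vectors $\pm e_1$
are isolated by $I=\{e_1\}$ in type $B$, and by $I=\{e_2-e_1,e_2+e_1\}$ in type
$D$. Once $T_{\pm e_j}\in\B$ for all $j<i$, we can take
$\V=\{\pm e_j\mid j\ge i\}$, in which $I=\{e_i-e_{i-1}\}$ isolates $\pm e_i$.
\qed

\begin{proposition}
\label{prop-key}
Let $A=\{\beta\in\Phi^+\mid\eps_\beta\in M\}$. Then $M\subseteq\D_A$.
\end{proposition}

\Proof
Suppose that $f\in M$ changes along an edge of root $\beta$. By
(\ref{eq-edges}), we have to show that $\eps_\beta\in M$, and we may assume that
$\beta$ is not simple. Let $y$ be a generic point of the wall between the two
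chambers of this edge. Then $x+Ny$ lies in one of these two chambers, according
to the sign $\eps_\beta(x)$. So $T_yf=a+b\,\eps_\beta$ with $b\ne0$, and it is
enough to prove that $T_yf\in M$.

\smallskip
\emph{Type $A$.} Here $\beta=e_j-e_i$ and $y_i=y_j$. The operator $T_y$ is the
product of the $T_{e_k}$ for $y_k>y_i$, by increasing values of $y_k$, and of
the $T_{-e_k}$ for $y_k<y_i$, by decreasing values of $y_k$. It is in $\B$ by
Lemma~\ref{lem-letters}.

\smallskip
\emph{Type $B$, with $\beta=e_i$.} Here $y_i=0$, and $T_y$ is the product of the
$T_{\sgn(y_k)e_k}$ for $k\ne i$, by increasing values of $|y_k|$. It is again in
$\B$.

\smallskip
\emph{Types $B$ and $D$, with $\beta=e_j\pm e_i$ and $i<j$.} Here
$|y_i|=|y_j|\ne0$. Let $v=\sgn(y_i)e_i+\sgn(y_j)e_j$, which is orthogonal to
$\beta$. Let $G$ be the product of the $T_{\sgn(y_k)e_k}$ for $k\ne i,j$, by
increasing values of $|y_k|$, and let $G'$ be the product of those factors for
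which $|y_k|>|y_i|$. Then $G,G'\in\B$ and $T_y=GT_vG'$.

The operator $GT_v$ sends every $x$ to one of two chambers separated only by
$\beta$. As $\beta$ is not simple, they lie in the same descent class $D$. Put
$h=1_D\cdot G'f$. Then $h\in M$ and $T_yf=GT_vh$.

By Lemma~\ref{lem-orbit}, the sum of the $GT_{v'}h$ over all
$v'=\pm e_k\pm e_l$ with $k<l$ is in $M$. We show that each term with $v'\ne v$
is in $M$, which will end the proof.

First let $v'=\eta e_k+\eta'e_l$ with $\{k,l\}\ne\{i,j\}$. After $G$, one of the
letters $x_k,x_l$ has been sent beyond the other, so the sign of
$\eta x_k-\eta'x_l$ does not depend on $x$. Hence $GT_{v'}$ is equal to
$GT_{\eta e_k}T_{\eta'e_l}$ or to $GT_{\eta'e_l}T_{\eta e_k}$, and belongs to
$\B$.

Next, the term $v'=-v$ is zero. Indeed, $v$ and $-v$ have opposite signs on some
simple root, so $GT_{-v}$ sends no point to $D$.

There remain $v'=\pm\beta$. If $j>i+1$, the four vectors $\pm e_i\pm e_j$ have
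distinct pairs of nonzero signs on the simple roots $e_{i+1}-e_i$ and
$e_j-e_{j-1}$. So these two terms are also zero. If $j=i+1$, then
$\beta=e_{i+1}+e_i$, and $GT_{\pm\beta}h$ only depends on the sign of
$x_{i+1}-x_i$. So it lies in $\Sigma\subseteq M$.
\qed

\subsection{Maximality of the descent algebra}

\begin{theorem}
\label{thm-modules}
In types $A$, $B$ and $D$, a partition finer than the descent classes spans a
left $\Sigma$-module iff it is the partition into $A$-descent classes for some
$A\supseteq\Pi$.
\end{theorem}

\Proof
One direction is Corollary~\ref{cor-left}. Conversely, let $M$ be the span, and
define $A$ as in Proposition~\ref{prop-key}. Then $M\subseteq\D_A$. Since $M$ is
closed under the pointwise product, it also contains $\D_A$.
\qed

Our main result follows.

\begin{theorem}
\label{thm-max}
{\rm(i)} In types $A$ and $D$, the only subalgebras of $\Q W$ which contain
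$\Sigma$ and are graded by descents are $\Sigma$ and $\Q W$. In particular, a
partition strictly finer than the descent classes spans a subalgebra iff all its
classes are singletons.

{\rm(ii)} In type $B_n$, exactly four partitions refine the descent classes and
span a subalgebra. They are the partitions into $A$-descent classes, where $A$
is $\Pi$, or $\Pi$ together with the short positive roots, or $\Pi$ together
with the long positive roots, or $\Phi^+$.
\end{theorem}

\Proof
Part (ii) follows from Theorem~\ref{thm-modules} and Corollary~\ref{cor-list}.
For $n=2$, these four sets are the only ones containing $\Pi$, and they all
satisfy Theorem~\ref{thm-list}.

For (i), let $M\ne\Sigma$ be such a subalgebra, and define $A$ as in
Proposition~\ref{prop-key}. Since $M\subseteq\D_A$, the set $A$ is strictly
larger than $\Pi$. For $\alpha,\gamma\in A$, we have
$\eps_\alpha*\eps_\gamma\in M\subseteq\D_A$. So $\D_A$ is a subalgebra by
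Theorem~\ref{thm-rule}, and $A=\Phi^+$ by Theorem~\ref{thm-list}. Thus $M$
contains all the $\eps_\beta$. It remains to show that it contains the simple
reflections.

Let $s$ be a simple reflection with root $\alpha_s$, and let $D_s$ be its
descent class. Any other element of $D_s$ has a reduced word ending in $ts$,
where $t$ is a neighbor of $s$ in the Coxeter graph. It therefore makes the root
$s\alpha_t=\alpha_s+\alpha_t$ negative. Hence, as a function on $W$,
\begin{equation}
\label{eq-single}
s=1_{D_s}\cdot\prod_{t}\frac{1+\eps_{\alpha_s+\alpha_t}}{2},
\end{equation}
where the product is pointwise and runs over the neighbors of $s$.

If such a neighbor $t$ belongs to $M$, then $M$ is stable under pointwise
multiplication by $\eps_{\alpha_s+\alpha_t}$. Indeed,
$\alpha_s+\alpha_t=t\alpha_s$, so that
\begin{equation}
\eps_{\alpha_s+\alpha_t}\cdot f=\bigl(\eps_{\alpha_s}\cdot(f*t)\bigr)*t.
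\end{equation}
Each factor of (\ref{eq-single}) is in $M$. So $s\in M$ as soon as all its
neighbors but at most one are in $M$. The Coxeter graph is a tree, and removing
its leaves one by one, we obtain all the simple reflections.
\qed

The four algebras of type $B_n$ have dimensions
\begin{equation}
2^n,\qquad 2\cdot3^{n-1},\qquad 2^{n-1}(n+1)(n-1)!,\qquad 2^n\,n!\,,
\end{equation}
and the second one is the Mantaci--Reutenauer algebra.

Part (i) allows arbitrary rational weights on the permutations, but the grading
is needed. For example, the sign character spans an ideal of $\Q\SG_n$. For
$n\ge3$, adding it to $\Sigma_n$ gives an intermediate subalgebra. Patras and
Reutenauer \cite{PaR} construct a much larger one from Lie elements.

\section{Consequences for combinatorial Hopf algebras}

The direct sum of the $\Q\SG_n$ is the Hopf algebra $\FQSym$ \cite{MR1,NCSF6},
where we identify $\sigma$ with the basis element $\G_\sigma$. The sum of the
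$\Sigma_n$ is its Hopf subalgebra $\Sym$ of noncommutative symmetric functions.
The $k$-descent classes span a Hopf subalgebra $\DSym^{(k)}$ \cite{NRT}, with
$\DSym^{(2)}=\Sym$ and $\DSym^{(\infty)}=\FQSym$.

We need two facts about $f\in\Q\SG_n$. The products $f\G_1$ and $\G_1f$ in
$\FQSym$ are the functions on $\SG_{n+1}$ which evaluate $f$ on the
standardization of the first and of the last $n$ letters, respectively. The
component of degree $(n-1,1)$ of the coproduct of $f$ is $f'\otimes\G_1$, where
$f'(\sigma)$ is the sum of the values of $f$ on the $n$ permutations obtained by
inserting the letter $n$ into $\sigma$.

\begin{theorem}
\label{thm-hopf}
Let $H=\bigoplus H_n$ be a Hopf subalgebra of $\FQSym$ such that each $H_n$ is
the span of a partition finer than the descent classes.
\begin{enumerate}
\item[(i)] Each $H_n$ is a left $\Sigma_n$-module iff $H=\DSym^{(k)}$ for some
$k$ with $2\le k\le\infty$.
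\item[(ii)] Each $H_n$ is a subalgebra of $\Q\SG_n$ iff $H$ is $\Sym$ or
$\FQSym$.
\end{enumerate}
\end{theorem}

\Proof
The $\DSym^{(k)}$ are left modules by Corollary~\ref{cor-left}. Conversely, if
the $H_n$ are left modules, then $H_n=\D_{A_n}$ by Theorem~\ref{thm-modules},
where we regard $A_n$ as a set of pairs $i<j$. Let $(i,j)\in A_n$. Multiplying
$\eps_{ij}$ by $\G_1$ on either side, we see that $(i,j)$ and $(i+1,j+1)$ are in
$A_{n+1}$. On the other hand,
\begin{equation}
\eps_{ij}'=(i-1)\,\eps_{i-1,j-1}+(j-i-1)\,\eps_{i,j-1}+(n-j)\,\eps_{ij}.
\end{equation}
By (\ref{eq-edges}), each pair occurring here with a nonzero coefficient is in
$A_{n-1}$. Hence the condition $(i,j)\in A_n$ only depends on $j-i$, and the
allowed differences form an initial interval of the positive integers. This
proves (i).

For (ii), if the $H_n$ are subalgebras, then $H=\DSym^{(k)}$ by (i). If
$2<k<\infty$, then $H_{k+1}$ is neither $\Sigma_{k+1}$ nor $\Q\SG_{k+1}$, which
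contradicts Theorem~\ref{thm-max}. The converse is Solomon's theorem.
\qed

For example, the Hopf algebras of tableaux \cite{PR} and of binary trees
\cite{LR} are not even left modules over the descent algebras. Of the two
properties of descents considered in \cite{NRT}, the Hopf structure extends to
many finer statistics, whereas the subalgebra property extends to none but the
permutation itself.

\end{document}
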